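\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Cut loci on ellipsoids: a short proof]{A short proof of the
Itoh--Kiyohara theorem on the cut loci of ellipsoids and Liouville manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itoh and Kiyohara proved that on an ellipsoid with distinct axes, and on a
wider class of Liouville manifolds, the cut locus of each point is a smoothly
embedded closed disk of codimension one or two. We give a short proof of their
theorem under the same hypotheses. A single scalar equation with a parameter
governs both the Jacobi fields and the cut time.
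\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a point of a compact riemannian manifold, and let $\gamma$ be a unit
speed geodesic with $\gamma(0)=p$. The largest $t$ with $d(p,\gamma(t))=t$ is
the {\it cut time} of $\gamma$, and the point reached at that time is its
{\it cut point}. As $\gamma$ varies, these points sweep out the {\it cut locus}
$C(p)$. The notion goes back to Poincar\'e \cite{P}; its basic properties can
be found in \cite{Sa}.

Explicit descriptions of cut loci are rare in the absence of a large isometry
group. Itoh and Kiyohara obtained one for tri-axial ellipsoids \cite{IK1}, for
a class of Liouville surfaces \cite{IK3}, and for ellipsoids and a class of
Liouville manifolds of any dimension \cite{IK2}. Their later work on conjugate
loci \cite{IK4} continues the analysis of \cite{IK2}. We are not aware of a
second proof of the higher dimensional result, \cite[Theorem~7.1]{IK2}. The
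purpose of this paper is to give a short one, for the whole class of manifolds
and for all base points.

For the ellipsoid $\sum_{j=0}^n X_j^2/a_j=1$ $(a_0>\dots>a_n>0)$ the result
reads as follows. Let $\lambda_1\ge\dots\ge\lambda_n$ be the elliptic
coordinates, and let $J_{n-1}$ be the submanifold of codimension two on which
$\lambda_{n-1}=\lambda_n$.
\begin{itemize}
\item[(1)] For $p\notin J_{n-1}$, the cut locus is a closed $(n-1)$-disk in the
level set $\lambda_n=\lambda_n(p)$. Two minimal geodesics from $p$ arrive at
each interior point. One arrives at each boundary point, which is conjugate to
$p$ with multiplicity one.
\item[(2)] For $p\in J_{n-1}$, the cut locus is a closed $(n-2)$-disk in
$J_{n-1}$. A circle of minimal geodesics arrives at each interior point. One
arrives at each boundary point, which is conjugate to $p$ with multiplicity two.
\end{itemize}

In \cite{IK2} the zeros of Jacobi fields are located by differentiating
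singular integrals of hyperelliptic type. These integrals degenerate when
branch points collide, and the strict inequalities which are needed do not pass
to the limit by themselves. The proof therefore distinguishes three kinds of
geodesics not contained in a symmetry hypersurface, four kinds contained in
one, and five positions of the base point.

Three observations let us dispense with this analysis. First, along every
geodesic there is an equation $\ddot y+K(t,z)y=0$, depending smoothly on the
geodesic and on a real parameter $z$. It is the Jacobi equation when $z$ is the
value of a first integral, and it defines the expected cut time $t_0$ when
$z=\lambda_n(p)$. Thus $t_0$ is continuous from the outset, and smooth for
fixed $p$. Secondly, we exclude conjugate points on a slightly longer interval
$(-\delta,t_0)$, with $\delta$ locally uniform. This does pass to the limit, so
integrals are needed for generic geodesics only. Thirdly, the global step is a
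computation of a mapping degree, made by deforming the metric to the round one.
Only the two cases in the statement remain.

Several ingredients are taken from earlier work, although we prove them again.
The sign argument in Proposition~\ref{prop:ineq}, its use in
Proposition~\ref{prop:refl}, the case $\delta=0$ of Lemma~\ref{lem:osc}, and
the splitting of the Jacobi equation in a parallel frame are due to Itoh and
Kiyohara \cite[\S\S4--6]{IK2}. The tensor $L$ of \S2 is a Benenti tensor, and
\eqref{eq:nablaL} is its usual equation; see \cite{BM}. The identity
\eqref{eq:K} is the classical one for a product of two solutions of a second
order equation, and the formulas in Lemma~\ref{lem:sol} are familiar from the
theory of finite-gap potentials. The link between that theory and geodesics on
ellipsoids is well known \cite{Mo}, \cite{Kn}, \cite{Cao}; see \cite{KM} for
Benenti systems. The degree argument is akin to the Hadamard-type arguments by
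which cut loci are found in sub-riemannian geometry \cite{ABB}.

The manifolds are described in \S2 and their geodesics in \S3. The hypothesis
of the theorem and the inequalities it yields are given in \S4. In \S5 we
introduce the scalar equation, and in \S6 we define $t_0$ and compare it with
the conjugate times. The theorem is stated in \S7 and proved in \S\S7--8.

\subsection*{Preliminary remarks and notations}
We write $UM$ for the unit tangent bundle and $\gamma_v$ for the geodesic with
initial vector $v\in UM$. A dot denotes the derivative along a geodesic, and a
prime the derivative in the variable $z$. The divided difference
$A[z_0,\dots,z_k]$ of a smooth function equals $A^{(k)}(\zeta)/k!$ for some
$\zeta$ in the convex hull of the $z_j$.

If $S$ is a symmetric operator on a euclidean space and $e$ is a unit vector,
the {\it compression} $\hat S$ of $S$ to $e^\perp$ is the restriction of $S$
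followed by the orthogonal projection to $e^\perp$. Its eigenvalues interlace
those of $S$, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
\frac{\det(z-\hat S)}{\det(z-S)}=\langle (z-S)^{-1}e,e\rangle .
\end{equation}

Besides Sturm's separation theorem and the Brouwer degree, we use three general
results. The cut time is continuous on $UM$ when $M$ is compact \cite{Sa}. A
smooth isotopy of a closed submanifold in a manifold without boundary extends
to an ambient isotopy \cite[Ch.~8]{Hi}. The third is the {\it division theorem}
\cite{Ma}: if $f(x,z)$ is smooth on $X\times\R$, and $h(x,z)$ is a monic
polynomial in $z$ whose coefficients are smooth on the manifold $X$, then
$f=h\tilde f+\rho$ with $\tilde f$ and $\rho$ smooth and $\rho$ a polynomial in
$z$ of degree less than $\deg h$.

\section{Liouville manifolds}

Fix $n\ge2$, constants $a_0>\dots>a_n>0$, and a positive smooth function $A$ on
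$[a_n,a_0]$, which we extend to a positive smooth function on $\R$. Put
\[
\mathbf a=\operatorname{diag}(a_0,\dots,a_n),\qquad
\Pi(z)=\prod_{j=0}^n(z-a_j).
\]
Let $M$ be the unit sphere of $\R^{n+1}$. For $u\in M$ let $L=L_u$ be the
compression of $\mathbf a$ to $T_uM=u^\perp$. Its eigenvalues
$\lambda_1,\dots,\lambda_n$ satisfy $a_i\le\lambda_i\le a_{i-1}$, and by
\eqref{eq:cramer} its characteristic polynomial $Q(z)=\prod_i(z-\lambda_i)$
satisfies
\begin{equation}\label{eq:Q}
\frac{Q(z)}{\Pi(z)}=\sum_{j=0}^n\frac{u_j^2}{z-a_j},\qquad
u_j^2=\frac{Q(a_j)}{\Pi'(a_j)} .
\end{equation}
We give $M$ the metric
\[
g(X,X)=|A(L)X|^2 .
\]
It is smooth, because $A(L)=\rho(L)$ for the remainder $\rho$ of $A$ on
division by $Q$. The operator $L$ is symmetric for $g$ as well. If $A=1$, then
$M$ is the round sphere. If $A(\lambda)=\sqrt\lambda$, then
$g(X,X)=\langle\mathbf aX,X\rangle$, and $u\mapsto\mathbf a^{1/2}u$ is an
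isometry onto the ellipsoid.

On $M_0=\{u_0\cdots u_n\ne0\}$ the $\lambda_i$ are local coordinates. By
\eqref{eq:Q} we have
$\partial u/\partial\lambda_i=\frac12(\lambda_i-\mathbf a)^{-1}u$. This is an
eigenvector of $L$ for $\lambda_i$, of squared euclidean length
$-\frac14(Q/\Pi)'(\lambda_i)$. Hence
\begin{equation}\label{eq:g}
g=-\sum_{i=1}^n\frac{A(\lambda_i)^2\,Q'(\lambda_i)}{4\,\Pi(\lambda_i)}\,
d\lambda_i^2 .
\end{equation}

This is the Liouville manifold of \cite[\S2]{IK2}, \cite{Ki}. It is presented
there as a quotient of a torus with coordinates $x_i$, where
$\lambda_i=f_i(x_i)$ and
$dx_i^2=A(\lambda_i)^2d\lambda_i^2/4|\Pi(\lambda_i)|$. Taking smooth square
roots of $f_j-a_j$ and $a_j-f_{j+1}$ in the formula for $u_j^2$ gives a
homeomorphism from that quotient to $M$. By \eqref{eq:g} it is isometric off
the branch locus, which has codimension two, and so it is an isometry.

We shall need the following subsets of $M$:
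\begin{gather*}
N_k=\{u_k=0\}\quad(0\le k\le n),\qquad
J_{n-1}=\{\lambda_{n-1}=\lambda_n=a_{n-1}\},\\
N(z)=\{\lambda_n=z,\ u_n\le0\}\quad(a_n\le z\le a_{n-1}).
\end{gather*}
The eigenvalue $\lambda_n$ is simple exactly outside $J_{n-1}$.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item $N_k$ is totally geodesic, and its normal is an eigenvector of $L$ for
$a_k$. With the restrictions of $g$ and $L$, it is the manifold constructed
from $A$ and the $a_j$, $j\ne k$.
\item $J_{n-1}$ is a hypersurface of $N_{n-1}$. Its normal plane in $M$ is the
eigenspace of $L$ for $a_{n-1}$.
\item $N(z)$ is a smooth $(n-1)$-sphere if $z<a_{n-1}$. The set $N(a_{n-1})$ is
a closed $(n-1)$-disk with boundary $N(a_{n-1})\cap J_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$N_k$ is the fixed set of the isometry $u_k\mapsto-u_k$, and the rest of (1) is
clear from the definitions. We have $N(a_n)=N_n$. For $a_n<z<a_{n-1}$ the set
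$\{\lambda_n=z\}$ is cut out by the elliptic cone $\sum u_j^2/(z-a_j)=0$. It
consists of two spheres, whose normal is the eigenvector $(z-\mathbf a)^{-1}u$,
and which bound the two disks forming $\{\lambda_n\ge z\}$. Finally, let $\mu$
be the lowest eigenvalue of $L$ on $TN_{n-1}$. Inside $N_{n-1}$ we have
$J_{n-1}=\{\mu=a_{n-1}\}$ and $N(a_{n-1})=\{\mu\ge a_{n-1},\ u_n\le0\}$. Since
$a_n<a_{n-1}<a_{n-2}$, the preceding description applies to $N_{n-1}$ and $\mu$
with $z=a_{n-1}$.
\end{proof}

\section{Geodesic equations}

For $v\in UM$ let $\hat L_v$ be the compression of $L$ to $v^\perp$ with
respect to $g$. Let $b_1\ge\dots\ge b_{n-1}$ be its eigenvalues, so that
$\lambda_{k+1}\le b_k\le\lambda_k$, and put
\[
P(z)=\prod_{k=1}^{n-1}(z-b_k),\qquad D(z)=\frac{P(z)\,\Pi(z)}{A(z)^2}.
\]
Let $v_i$ be the components of $v$ in a $g$-orthonormal basis $e_1,\dots,e_n$
with $Le_i=\lambda_ie_i$. By \eqref{eq:cramer},
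\begin{equation}\label{eq:P}
\frac{P(z)}{Q(z)}=\sum_{i=1}^n\frac{v_i^2}{z-\lambda_i},\qquad
v_i^2=\frac{P(\lambda_i)}{Q'(\lambda_i)}\quad\text{if $\lambda_i$ is simple}.
\end{equation}

\begin{lemma}\label{lem:par}
$\hat L_{\dot\gamma}$ is parallel along every geodesic $\gamma$. In particular
the $b_k$ are first integrals.
\end{lemma}

\begin{proof}
The coordinates on $M_0$ are orthogonal, so for $i\ne j$ the formula
\eqref{eq:g} gives
\[
\nabla_{e_i}e_j=e_j\bigl(\log\sqrt{g_{ii}}\bigr)\,e_i
=\frac{e_j(\lambda_j)}{2(\lambda_j-\lambda_i)}\,e_i .
\]
Hence $(\nabla_{e_i}L)e_j=\frac12e_j(\lambda_j)e_i$ for $i\ne j$, while
$g((\nabla_{e_i}L)e_i,e_i)=e_i(\lambda_i)$. As $\nabla_XL$ is symmetric, this
means that, with $\theta=\frac12\,d\operatorname{tr}L$,
\begin{equation}\label{eq:nablaL}
g((\nabla_XL)Y,Z)=g(X,Y)\,\theta(Z)+g(X,Z)\,\theta(Y).
\end{equation}
By continuity this holds on $M$. Thus $g(LY,Z)$ is constant for parallel normal
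fields $Y,Z$ along $\gamma$.
\end{proof}

Put $a_k^+=\max\{a_k,b_k\}$ and $a_k^-=\min\{a_k,b_k\}$ for $1\le k\le n-1$,
and $a_n^+=a_n$, $a_0^-=a_0$. Along a geodesic, $\lambda_i$ stays in the
{\it band} $B_i=[a_i^+,a_{i-1}^-]$. The intervals $(a_k^-,a_k^+)$ are the
{\it gaps}.

We call $v$ and $\gamma_v$ {\it generic} if the foot point of $v$ lies in
$M_0$, all $v_i\ne0$, and all $b_k\ne a_k$. By \eqref{eq:P}, generic vectors
are dense in $UM$. For such a vector, $a_k$ and $b_k$ lie strictly between
$\lambda_{k+1}$ and $\lambda_k$. So the bands are disjoint, $\lambda_i$ starts
in the interior of $B_i$, and the ends of the bands are simple zeros of $D$.
The function $D$ is negative inside the bands and positive in the gaps. A
generic geodesic can meet the totally geodesic hypersurfaces $N_j$ only
transversally, and by \eqref{eq:g} and \eqref{eq:P} it satisfies
\begin{equation}\label{eq:geod}
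Q'(\lambda_i)^2\,\dot\lambda_i^2=-4D(\lambda_i)\qquad(1\le i\le n).
\end{equation}

These equations can be put in a form which is valid for all geodesics.

\begin{prop}\label{prop:K}
There is a unique smooth function $K(v,z)$ on $UM\times\R$ such that, along
every geodesic and for every $z$,
\begin{equation}\label{eq:K}
2Q\ddot Q-\dot Q^2+4KQ^2=4D .
\end{equation}
\end{prop}

\begin{proof}
The function $H=4D+\dot Q^2-2Q\ddot Q$ is smooth on $UM\times\R$, and
$\dot H=-2Q\dddot Q$. Along a generic geodesic we have
$\dot Q=-Q'\dot\lambda_i$ at $z=\lambda_i$, so $H(\lambda_i)=0$ by
\eqref{eq:geod}. Differentiating this in $t$ gives
$H'(\lambda_i)\dot\lambda_i=0$. At a generic vector $\dot\lambda_i\ne0$, so $H$
vanishes to second order at the $n$ distinct points $\lambda_i$. The remainder
of $H$ on division by $Q^2$ therefore vanishes at generic vectors, and hence
everywhere. Thus $H=4KQ^2$ with $K$ smooth. Uniqueness is clear.
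\end{proof}

From \eqref{eq:K} and its derivative in $z$ we see that
\begin{equation}\label{eq:rest}
\text{if $\lambda_i\equiv z$ on a time interval, then $D(z)=D'(z)=0$.}
\end{equation}
On a generic geodesic, therefore, $\lambda_i$ never rests. By \eqref{eq:geod}
it runs back and forth between the two ends of $B_i$. A {\it complete
oscillation} is a part of this motion with total variation $2|B_i|$.

For a generic geodesic and a compact time interval $T$, define a measure $w$
and a function $\nu$ on the union of the bands by
\[
dw=\sqrt{-\frac{P(\lambda)}{\Pi(\lambda)}}\;d\lambda,\qquad
\nu(\lambda)=\tfrac12\,\#\{t\in T\mid\lambda_i(t)=\lambda\}
\quad(\lambda\in B_i).
\]
We ignore the values of $\nu$ at finitely many points. Then $\nu\ge1$ on $B_i$
if $\lambda_i$ makes at least one complete oscillation during $T$, and
$\nu\le1$ on $B_i$ if it makes at most one. By \eqref{eq:P} and
\eqref{eq:geod} we have $v_i^2\,dt=\frac12A\sqrt{-P/\Pi}\,|d\lambda_i|$, that is,
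\begin{equation}\label{eq:push}
\int_Tv_i^2\,\varphi(\lambda_i)\,dt=\int_{B_i}\varphi\,\nu A\,dw
\end{equation}
for every $w$-integrable $\varphi$. Summing over $i$ and using \eqref{eq:P}, we
obtain, for $z$ in a gap,
\begin{equation}\label{eq:m}
|T|=\int\nu A\,dw,\qquad
m(z):=\int\frac{\nu A\,dw}{z-\lambda}=\int_T\frac{P(z)}{Q(z)}\,dt .
\end{equation}
The density of $w$ vanishes like a square root at $b_k$. So $m(z)$ extends
continuously to the end $b_k$ of the gap, and the same computation gives
\begin{equation}\label{eq:abel}
m(b_k)=0\qquad(1\le k\le n-1).
\end{equation}

\section{The monotonicity condition for $A(\lambda)$}

From now on we assume, as in \cite[\S4]{IK2}, that
\begin{equation}\label{eq:cond}
(-1)^{k-1}A^{(k)}>0\quad\text{on }[a_n,a_0]\qquad(1\le k\le\max\{2,n-1\}).
\end{equation}
This holds for $A(\lambda)=\sqrt\lambda$. Fix $c>0$ such that
$(-1)^{k-1}A^{(k)}/k!\ge c/\pi$ on $[a_n,a_0]$ for all these $k$. In this
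section the geodesic is generic and $T$ is arbitrary.

\begin{lemma}\label{lem:m0}
The function $m_0(z)=\int dw/(z-\lambda)$ satisfies $|m_0|=\pi\sqrt{P/\Pi}$ in
the gaps, and $m_0(b_k)=0$. The total mass of $w$ is $\pi$.
\end{lemma}

\begin{proof}
On $\C\setminus\bigcup B_i$ take the branch $h$ of $\sqrt{P/\Pi}$ with
$h\sim1/z$ at infinity. Its boundary value from above is $-\sqrt{-1}\,|h|$ on
$B_1$. The same is true on every band, because one zero and one pole of $P/\Pi$
are passed between consecutive bands. Cauchy's formula gives $m_0=\pi h$. Now
let $z\to b_k$ and $z\to\infty$.
\end{proof}

\begin{prop}\label{prop:ineq}
\begin{enumerate}
\item For every nonempty $I\subset\{1,\dots,n-1\}$ there is a nonempty
$S\subset\{1,\dots,n-1\}$ such that $G(\lambda)=\prod_{k\in S}(b_k-\lambda)$ is
negative inside the bands $B_i$, $i\in I$, and positive inside the other bands.
Moreover,
\[
\int\frac{\nu A}{G}\,dw=0,\qquad\int\frac AG\,dw\le-c .
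\]
\item For $z$ in a gap,
\[
(m-Am_0)'(z)\ \ge\ c+\int\frac{(1-\nu)A}{(z-\lambda)^2}\,dw .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S$ be the set of $k$ for which exactly one of $k$, $k+1$ lies in $I$.
It is nonempty since $n\notin I$. The polynomial $G$ is positive inside $B_n$,
and it changes sign between $B_{k+1}$ and $B_k$ exactly when $k\in S$. So it
has the stated signs. Write $S=\{k_1,\dots,k_s\}$. Partial fractions and
Newton's interpolation formula give constants $c_k$ with
\[
\frac1{G(\lambda)}=\sum_{k\in S}\frac{c_k}{b_k-\lambda},\qquad
\frac{A(\lambda)}{G(\lambda)}=\sum_{k\in S}\frac{c_kA(b_k)}{b_k-\lambda}
+(-1)^sA[b_{k_1},\dots,b_{k_s},\lambda].
\]
The last term is at most $-c/\pi$. Apply \eqref{eq:abel} to the first formula
and Lemma~\ref{lem:m0} to the second.

(2) We have
\[
m(z)-A(z)m_0(z)=\int\frac{(\nu-1)A}{z-\lambda}\,dw-\int A[z,\lambda]\,dw .
\]
Differentiate, and use $-A[z,z,\lambda]\ge c/\pi$.
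\end{proof}

\section{Jacobi fields}

Along an arbitrary geodesic $\gamma=\gamma_v$ consider the equation
\begin{equation}\tag{$E_z$}
\ddot y+K(\dot\gamma(t),z)\,y=0 .
\end{equation}
Let $y_z(t)$ be the solution with $y_z(0)=0$, $\dot y_z(0)=1$, and let
$r(v,z)\in(0,\infty]$ be its first positive zero. Zeros of nontrivial solutions
are simple. Hence $r:UM\times\R\to(0,\infty]$ is continuous, and it is smooth
where it is finite. Where $Q\ne0$, the identity \eqref{eq:K} can be written as
\begin{equation}\label{eq:f}
\ddot f+Kf=D/f^3,\qquad f=\sqrt{|Q|}.
\end{equation}

By Lemma~\ref{lem:par} there is a parallel orthonormal frame
$V_1,\dots,V_{n-1}$ of $\dot\gamma^\perp$ with $\hat LV_k=b_kV_k$.

\begin{prop}\label{prop:jac}
Along every geodesic, $R(V_k,\dot\gamma)\dot\gamma=K(\dot\gamma,b_k)V_k$.
Thus the fields $y_{b_k}V_k$ form a basis of the normal Jacobi fields vanishing
at $t=0$.
\end{prop}

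\begin{proof}
The claim is that $R(\,\cdot\,,v)v=K(v,\hat L_v)$ on $v^\perp$. Both sides are
continuous in $v$, so we may take $v$ generic and work near $t=0$. Write
$b=b_k$, $V=V_k$ and $LV=bV+\beta\dot\gamma$. Since $b$ is not an eigenvalue of
$L$, we have $\beta\ne0$ and $(b-L)^{-1}\dot\gamma=-V/\beta$.

Extend $b$ to a function of degree zero on $TM$ near $v$. It is a root of
$h(z,X)=g((z-L)^{-1}X,X)$. At $(b,\dot\gamma)$ we have, using \eqref{eq:P},
\[
\frac{\partial h}{\partial z}=-\frac1{\beta^2}=\frac{P'(b)}{Q(b)},\qquad
\operatorname{grad}_Xh=-\frac{2V}\beta .
\]
So the fiberwise gradient of $b$ is $-2\beta V$. The hamiltonian flow of a
first integral takes geodesics to geodesics, and its variation field is the
fiberwise gradient. Hence $\beta V$ is a Jacobi field. On the other hand,
$\beta$ is a constant multiple of $\sqrt{|Q(b)|}$, and $D(b)=0$. So
$\ddot\beta+K(\dot\gamma,b)\beta=0$ by \eqref{eq:f}, and the claim follows.
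\end{proof}

\begin{lemma}\label{lem:sol}
Let $v\in U_pM$ be generic.
\begin{enumerate}
\item $r(v,\lambda_n(p))$ is the time at which $\lambda_n$ finishes its first
complete oscillation.
\item Let $z$ lie in a gap, and suppose that $|m(z)|<A(z)|m_0(z)|$ for the
interval $T$. Then a nontrivial solution of $(E_z)$ vanishing at the left end
of $T$ has no other zero in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $z=\lambda_n(p)$, regard $Q$ as a function of $t$, and let $t_1$ be the
time in question. The zeros of $Q$ in $[0,t_1]$ are $0$, $t_1$, and one
intermediate time, when $\lambda_n$ passes $z$ in the opposite direction. By
\eqref{eq:K}, $\dot Q^2=-4D(z)>0$ at each of them. So $\dot Q$ has the same
value $\alpha$ at $0$ and $t_1$, and the value $-\alpha$ at the intermediate
zero. The function $\omega=(\dot Q+\alpha)/2Q$ is therefore smooth on
$(0,t_1)$, with simple poles of residue $1$ at both ends. By \eqref{eq:K} it
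satisfies $\dot\omega+\omega^2+K=0$. Hence $\exp\int\omega\,dt$ is a positive
solution of $(E_z)$ on $(0,t_1)$ which tends to zero at both ends.

(2) By \eqref{eq:f} the solution is a multiple of $f\sin\phi$, where
$\dot\phi=\sqrt D/|Q|$ and $\phi=0$ at the left end of $T$. By \eqref{eq:m} and
Lemma~\ref{lem:m0}, the value of $\phi$ at the right end is
\[
\frac{\sqrt D\,|m|}{|P|}=\frac{\pi|m|}{A|m_0|}<\pi .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:ex}
If $A=1$, the function $H$ in the proof of Proposition~\ref{prop:K} is a
polynomial in $z$ with leading term $4z^{2n}$, so $K=1$. For the ellipsoid,
$zH$ is a polynomial of degree at most $2n$ on $[a_n,a_0]$, and one finds
\[
K=\frac1z\cdot\frac{\prod_ja_j\prod_kb_k}{\prod_i\lambda_i^2}.
\]
In that case Proposition~\ref{prop:key} below is just Sturm's comparison
theorem.
\end{remark}

\section{Geodesics issuing from a point}

For $p\in M$ and $v\in U_pM$ we define
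\[
t_0(v)=r(v,\lambda_n(p)).
\]
We first show that on a generic geodesic no other coordinate completes an
oscillation as early as $\lambda_n$ does, even if it is given a small start.

\begin{lemma}\label{lem:osc}
Let $v$ be generic, $0<\kappa\le1$ and $0\le\delta<c\kappa^n$. Suppose that
$\lambda_{n-1}-\lambda_n\ge\kappa$ for $-\delta\le t\le0$. Then, for
$T=[-\delta,t_0(v)]$, we have $\nu\le1$ on $B_1,\dots,B_{n-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sol}~(1), the interval $[0,t_0]$ contributes exactly $1$ to
$\nu$ on $B_n$. So \eqref{eq:push} gives
\begin{equation}\label{eq:excess}
\int_{B_n}\varphi\,(\nu-1)A\,dw=\int_{-\delta}^0v_n^2\,\varphi(\lambda_n)\,dt .
\end{equation}
Let $I$ be the set of $i<n$ such that $\lambda_i$ makes a complete oscillation
during $T$. Suppose $I\ne\emptyset$, and take $G$ from
Proposition~\ref{prop:ineq}~(1). Then $(\nu-1)/G\le0$ on $B_1,\dots,B_{n-1}$,
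and therefore
\[
c\le\int\frac{(\nu-1)A}G\,dw\le\int_{-\delta}^0\frac{v_n^2}{G(\lambda_n)}\,dt .
\]
By \eqref{eq:P}, $v_n^2=\prod_{k<n}(b_k-\lambda_n)/(\lambda_k-\lambda_n)$, and
each factor lies in $[0,1]$. The last integrand is thus at most
$\prod_{k\in S}(\lambda_k-\lambda_n)^{-1}\le\kappa^{-n}$. This gives
$c\le\delta\kappa^{-n}$, a contradiction.
\end{proof}

Taking $\delta=0$ and using \eqref{eq:m}, we get $t_0\le\pi\max_{[a_n,a_0]}A$
for generic $v$, and by continuity for all $v$. Hence $t_0$ and the map
\[
\Phi(v)=\gamma_v(t_0(v))
\]
are continuous on $UM$ and smooth on each sphere $U_pM$. The next proposition
is the main step. Its vector $v$ need not be generic.

\begin{prop}\label{prop:key}
Let $p\notin J_{n-1}$ and $v\in U_pM$. If $b_k>\lambda_n(p)$, then
$r(v,b_k)>t_0(v)$.
\end{prop}

\begin{proof}
Choose $0<\kappa\le1$ and then $0<\delta<c\kappa^n$ so that
\begin{equation}\label{eq:margin}
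\lambda_{n-1}-\lambda_n>\kappa,\qquad b_k-\lambda_n>\kappa
\qquad(-\delta\le t\le0).
\end{equation}
Let $y$ solve $(E_{b_k})$ with $y(-\delta)=0$, $\dot y(-\delta)=1$. We claim
that $y\ge0$ on $T=[-\delta,t_0(v)]$.

The inequalities \eqref{eq:margin} persist near $v$ with the same $\kappa$ and
$\delta$, and the claim passes to limits. So in proving it we may take $v$
generic. For $z$ in the gap $(a_k^-,a_k^+)$ and close to $b_k$,
Proposition~\ref{prop:ineq}~(2), Lemma~\ref{lem:osc} and \eqref{eq:excess} give
\[
(m-Am_0)'(z)\ge c-\int_{-\delta}^0\frac{v_n^2\,dt}{(z-\lambda_n)^2}
\ge c-\delta\kappa^{-2}>0 .
\]
Both $m$ and $m_0$ vanish at $b_k$, so $m-Am_0$ has the sign of $z-b_k$. But
$m$ and $m_0$ are strictly decreasing in the gap, so they have the opposite
sign. Hence $|m|<A|m_0|$ at $z$. Apply Lemma~\ref{lem:sol}~(2) and let
$z\to b_k$. This proves the claim.

Since its zeros are simple, $y$ is positive on $(-\delta,t_0(v))$. If
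$r(v,b_k)\le t_0(v)$, Sturm's separation theorem would give a zero of $y$ in
$(0,r(v,b_k))$, which is impossible.
\end{proof}

For $p\notin J_{n-1}$ the vector $e_n$ is determined up to sign. We choose a
sign and put
\[
U_+=\{v\in U_pM\mid v_n>0\},\qquad\partial U_+=\{v\in U_pM\mid v_n=0\}.
\]
We write $v^*=v-2v_ne_n$ for the mirror image of $v$.

\begin{cor}\label{cor:conj}
Let $p\notin J_{n-1}$ and $v\in U_pM$. No point $\gamma_v(t)$, $0<t<t_0(v)$, is
conjugate to $p$. The point $\Phi(v)$ is conjugate to $p$ along $\gamma_v$ if
and only if $v_n=0$, and then the multiplicity is one. The restrictions of
$\Phi$ to $U_+$ and to $\partial U_+$ are immersions.
\end{cor}

\begin{proof}
At $p$ we have $b_k\ge\lambda_{n-1}>\lambda_n$ for $k\le n-2$. By \eqref{eq:P},
$b_{n-1}>\lambda_n$ unless $v_n=0$. If $v_n=0$, then $b_{n-1}=\lambda_n$ and
$V_{n-1}(0)=\pm e_n$, and $r(v,b_{n-1})=t_0(v)$ by definition. The assertions
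on conjugate points now follow from Propositions~\ref{prop:jac}
and~\ref{prop:key}.

For $X\perp v$ let $Y_X$ be the Jacobi field with initial value $0$ and initial
derivative $X$. Then
\begin{equation}\label{eq:dPhi}
d\Phi(X)=Y_X(t_0)+dt_0(X)\,\dot\gamma_v(t_0),
\end{equation}
and the two terms are orthogonal. For $X\ne0$ the first one vanishes only if
$v_n=0$ and $X\in\R e_n$. Such an $X$ is not tangent to $\partial U_+$.
\end{proof}

\begin{prop}\label{prop:refl}
Let $v\in U_pM$.
\begin{enumerate}
\item $\lambda_n(\Phi(v))=\lambda_n(p)$. If $u_n(p)\ge0$, then
$\Phi(v)\in N(\lambda_n(p))$.
\item If $p\notin J_{n-1}$, then $t_0(v^*)=t_0(v)$ and $\Phi(v^*)=\Phi(v)$.
\item $\Phi(v)\in J_{n-1}$ if and only if $p\in J_{n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2) we may take $v$ generic, by continuity. Then $u_j$ changes sign
exactly when one of the $\lambda_i$ reaches $a_j$. In one complete oscillation
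$\lambda_n$ reaches $a_n$ once and returns to its initial value. This
proves~(1).

The vectors $v$ and $v^*$ have the same $P$ by \eqref{eq:P}. Let $\nu$ and
$\nu^*$ belong to their geodesics on $[0,t_0(v)]$ and $[0,t_0(v^*)]$. Both
equal $1$ on $B_n$. For $i<n$, the coordinate $\lambda_i$ starts at the same
value and in the same direction on both geodesics. Up to parametrization, one
of its two paths is thus an initial part of the other, and $\nu-\nu^*$ does not
change sign on $B_i$.

Let $I$ be the set of $i<n$ for which the path along $\gamma_v$ is strictly
longer. If $I\ne\emptyset$, the polynomial $G$ of
Proposition~\ref{prop:ineq}~(1) has signs which make
$\int(\nu-\nu^*)A\,dw/G$ negative, whereas this integral is zero. So $I$ is
empty. Exchanging $v$ and $v^*$, we see that the paths coincide for all $i<n$,
and $\nu=\nu^*$. Now \eqref{eq:m} gives $t_0(v)=t_0(v^*)$. The two end points
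have the same $u_j^2$ by \eqref{eq:Q}, and each $u_j$ has changed sign equally
often on the two geodesics. This proves (2).

For (3), let $p\in J_{n-1}$, so that $b_{n-1}=a_{n-1}$. By continuity we may
assume that $v$ is not tangent to $N_{n-1}$. At $\Phi(v)$ we have
$\lambda_n=a_{n-1}$, so $\Phi(v)\in N_{n-1}$. If this eigenvalue were simple,
\eqref{eq:P} would make $\gamma_v$ tangent there to the totally geodesic
$N_{n-1}$, which is impossible. Hence $\Phi(v)\in J_{n-1}$. The converse
follows by reversing the geodesic: by (1) and $K(-v,z)=K(v,z)$ we have
$\Phi(-\dot\gamma_v(t_0(v)))=p$.
\end{proof}

In \cite[\S6]{IK2} the time $t_0$ is defined case by case. The following
proposition says that the two definitions agree.

\begin{prop}\label{prop:agree}
Let $v\in U_pM$. Suppose that, for $j=n-1$ or $j=n$, we have $\lambda_n(p)=a_j$
and $\gamma_v\subset N_j$. Then $t_0(v)$ is the first positive zero of a
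nonzero Jacobi field which is normal to $N_j$ and vanishes at $p$. In all other
cases, $t_0(v)$ is the unique $t$ for which the total variation of $\lambda_n$
on $[0,t]$ equals $2(a_{n-1}^--a_n)$.
\end{prop}

\begin{proof}
In the first case the normal of $N_j$ is an eigenvector of $\hat L_v$ for
$\lambda_n(p)$, and Proposition~\ref{prop:jac} applies.

For generic $v$, during $[0,t_0]$ the coordinate $\lambda_n$ moves
monotonically to one end of $B_n$, then to the other end, and then back to its
initial value. With weak monotonicity, this description passes to the limit for
every $v$. So the total variation on $[0,t_0]$ is always $2|B_n|$. If another
time gave the same variation, $\lambda_n$ would equal $z=\lambda_n(p)$ on an
interval. For $z=a_j$ this forces $\gamma_v\subset N_j$, which is the first
case. For $a_n<z<a_{n-1}$ it contradicts \eqref{eq:rest}, because
$b_k\ge a_{n-1}$ for $k\le n-2$.
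\end{proof}

\section{Cut locus (1)}

Let $p\in M$. After a reflection we may assume $u_n(p)\ge0$. Put
$N=N(\lambda_n(p))$. By Lemma~\ref{lem:sub}, the interior of this manifold is
$N\setminus J_{n-1}$.

\begin{thm}[Itoh--Kiyohara {\cite[Theorem 7.1]{IK2}}]\label{thm:cut}
Assume \eqref{eq:cond}.
\begin{enumerate}
\item The cut time of $\gamma_v$ is $t_0(v)$ for every $v\in UM$.
\item Let $p\notin J_{n-1}$. Then $\Phi$ maps $\overline{U_+}$ homeomorphically
onto $C(p)$, and its restrictions to $U_+$ and $\partial U_+$ are $C^\infty$
embeddings. The set $C(p)$ is a smoothly embedded closed $(n-1)$-disk in the
interior of $N$. The minimal geodesics from $p$ to $\Phi(v)$ are $\gamma_v$ and
$\gamma_{v^*}$. For $v\in\partial U_+$, the point $\Phi(v)$ is the first
conjugate point along $\gamma_v$, and it has multiplicity one.
\item Let $p\in J_{n-1}$. Then $C(p)$ equals the cut locus of $p$ in $N_{n-1}$,
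and it is a smoothly embedded closed $(n-2)$-disk in $J_{n-1}$. The initial
vectors of the minimal geodesics to an interior point form a circle, which
consists of all unit vectors with a given orthogonal projection to
$T_pJ_{n-1}$. A boundary point is reached by just one minimal geodesic. It is
the first conjugate point along that geodesic, and it has multiplicity two.
\end{enumerate}
\end{thm}

In (3), the cone over the circle thus projects onto a ray of $T_pJ_{n-1}$,
which reduces to the origin for one point of the disk. We prove (1) and (2) in
this section and (3) in the next.

Let $p\notin J_{n-1}$. Let $\Sigma$ be the closed unit ball of $T_pM$ with each
boundary point $v$ identified with $v^*$. It is homeomorphic to $S^n$. By
Proposition~\ref{prop:refl}~(2) there is a continuous map
\[
F:\Sigma\to M,\qquad F(\tau v)=\gamma_v(\tau\,t_0(v))
\quad(0\le\tau\le1,\ v\in U_pM).
\]

\begin{lemma}\label{lem:homeo}
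$F$ is a homeomorphism.
\end{lemma}

\begin{proof}
We first compute the degree. The functions $A_s=1-s+sA$ satisfy
\eqref{eq:cond} for $0<s\le1$. Their metrics $g_s$ depend smoothly on
$s\in[0,1]$. So do their functions $K$, since $s$ may be included as a
parameter in Proposition~\ref{prop:K}. The isometry $A_s(L)^{-1}A(L)$ from
$(T_pM,g)$ to $(T_pM,g_s)$ commutes with $v\mapsto v^*$. We thus obtain a
homotopy $F_s:\Sigma\to M$ with $F_1=F$. For $s=0$ the metric is round, and
$t_0=\pi$ by Remark~\ref{rem:ex}. So $F_0$, and hence $F$, has degree $\pm1$.
In particular $F$ is onto.

By Corollary~\ref{cor:conj}, $F$ is a local homeomorphism on the open ball. As
the ball is connected, we can orient $\Sigma$ so that the local degree is $+1$
throughout it. The set $Z=\Phi(U_pM)$ has measure zero, so
$F^{-1}(M\setminus Z)$ is dense in $\Sigma$. Over a point outside $Z$ the
degree counts the preimages. Hence every such point has exactly one.

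Now let $q\in M$ be arbitrary. A point of $F^{-1}(q)$ outside $\partial U_+$ is
isolated in $F^{-1}(q)$, because $\exp_p$ is nonsingular at the one or two
corresponding vectors. If there is no such point, then $F^{-1}(q)$ lies in
$\partial U_+$, on which $F=\Phi$ is an immersion. In either case $F^{-1}(q)$
has an isolated point $x$.

Take an open neighborhood $O$ of $x$ whose closure contains no other point of
$F^{-1}(q)$. The degree of $F|_O$ is defined and constant over a neighborhood
$W$ of $q$, and over $W\setminus Z$ it counts the preimages in $O$. By density,
some point of $O$ is mapped into $W\setminus Z$. So this degree is positive,
and the unique preimage of each point of $W\setminus Z$ lies in $O$. By density
again, $F^{-1}(W)\subset\overline O$. Hence $F^{-1}(q)=\{x\}$. Thus $F$ is a
continuous bijection of compact Hausdorff spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut} (1)]
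Let $p\notin J_{n-1}$. The geodesic $\gamma_v$ is not minimal beyond $t_0(v)$.
Indeed, at that time it meets the distinct geodesic $\gamma_{v^*}$ with equal
length if $v_n\ne0$, and it reaches a conjugate point if $v_n=0$. So every
minimal segment from $p$ is represented by a point of $\Sigma$. By
Lemma~\ref{lem:homeo}, for $0<t<t_0(v)$ a minimal segment from $p$ to
$\gamma_v(t)$ can only be $\gamma_v|_{[0,t]}$. Thus the cut time is $t_0(v)$.
Both functions are continuous on $UM$, so they also agree over $J_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut} (2)]
By (1) and Lemma~\ref{lem:homeo}, $\Phi$ maps $\overline{U_+}$ homeomorphically
onto $C(p)$, and the minimal geodesics are as stated.
Corollary~\ref{cor:conj} gives the two embeddings and the assertion on
conjugate points. By Proposition~\ref{prop:refl}, $C(p)$ lies in
$N^\circ=N\setminus J_{n-1}$.

It remains to see that the disk is smoothly embedded up to its boundary. For
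$0\le s\le\frac12$ put
\[
\Gamma_s=\Phi(\{v_n=s\}),\qquad\Omega_s=\Phi(\{v_n>s\}).
\]
The set $\Omega_s$ is connected, and it is open and closed in
$N^\circ\setminus\Gamma_s$. So it is the component containing $o=\Phi(e_n)$.
Since $\Phi$ is smooth on all of $U_pM$, the $\Gamma_s$ form a smooth isotopy
of embedded spheres, up to and including $s=0$. Extend it to an isotopy $h_s$
of $N^\circ$ with $h_{1/2}=\mathrm{id}$ and $h_s(\Gamma_{1/2})=\Gamma_s$. The
path $h_s^{-1}(o)$ avoids $\Gamma_{1/2}$, so it stays in $\Omega_{1/2}$. Hence
$h_0(\Omega_{1/2})=\Omega_0$. Therefore $C(p)=\overline{\Omega_0}$ is the image
of the closed disk $\{v_n\ge\frac12\}$ under the smooth embedding
$h_0\circ\Phi$.
\end{proof}

\section{Cut locus (2)}

We now prove (3). Let $p\in J_{n-1}$, and let $E\subset T_pM$ be the normal
plane of $J_{n-1}$. By Lemma~\ref{lem:sub}, $E$ is the eigenspace of $L$ for
$a_{n-1}=\lambda_n(p)$. The sphere $U_pM$ is the union of the orbits of the
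rotations of $E$. These are circles, except that the vectors tangent to
$J_{n-1}$ are fixed. We already know that $C(p)=\Phi(U_pM)\subset J_{n-1}$.

\begin{lemma}\label{lem:rot}
$t_0$ and $\Phi$ are constant on each orbit.
\end{lemma}

\begin{proof}
Let $v$ be transversal to $N_{n-1}$, and let $X\in E\cap v^\perp$ be tangent to
its orbit. Then $\hat L_vX=\lambda_n(p)X$, so $Y_X(t_0)=0$ by
Proposition~\ref{prop:jac}. By \eqref{eq:dPhi},
$d\Phi(X)=dt_0(X)\dot\gamma_v(t_0)$. The left side is tangent to $N_{n-1}$,
and $\dot\gamma_v(t_0)$ is not. So $dt_0(X)=0$ and $d\Phi(X)=0$. Such $v$ are
dense in $U_pM$, and the lemma follows.
\end{proof}

If $n=2$, there is only one orbit, and $C(p)$ is a single point. The two arcs
of the closed geodesic $N_1$ issuing from $p$ reach it as minimal geodesics, so
it is also the cut locus of $p$ in $N_1$.

Let $n\ge3$. The manifold $N_{n-1}$ satisfies \eqref{eq:cond} in dimension
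$n-1$. Along its geodesics, the polynomials $Q$, $P$, $\Pi$ of $M$ are those of
$N_{n-1}$ multiplied by $z-a_{n-1}$. By \eqref{eq:K} the two manifolds have the
same function $K$ there. The lowest eigenvalue at $p$ is $a_{n-1}$ for both, so
they have the same $t_0$ and $\Phi$ on $U_pN_{n-1}$.

In $N_{n-1}$ this eigenvalue is simple, with eigenline $E\cap T_pN_{n-1}$.
Hence part (2) of the theorem applies to $p$ in $N_{n-1}$. The corresponding
closed hemisphere of $U_pN_{n-1}$ meets each orbit exactly once, and its
boundary is $U_pJ_{n-1}$. By Lemma~\ref{lem:rot}, $C(p)$ is therefore the cut
locus of $p$ in $N_{n-1}$, a smoothly embedded closed $(n-2)$-disk, and the
fibers of $\Phi$ on $U_pM$ are exactly the orbits. The circles lie over the
interior points, and the fixed vectors lie over the boundary points.

Finally, let $v\in U_pJ_{n-1}$. Jacobi fields along $\gamma_v$ split into parts
tangent and normal to $N_{n-1}$. By (2), the tangent ones give their first
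conjugate point at $t_0(v)$, with multiplicity one. The normal ones do the
same, by Proposition~\ref{prop:agree}. So $\Phi(v)$ is the first conjugate
point, with multiplicity two, and Theorem~\ref{thm:cut} is proved. \qed

\begin{remark}
For every $p$, the antipode $-p$ is an interior point of the disk $C(p)$.
Indeed, if $\gamma(t)$, $0\le t\le l$, is a minimal geodesic from $p$ to $-p$,
then $-\gamma(l-t)$ is another one, and the two differ at $t=l/2$.
\end{remark}

\end{document}
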